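\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mea}{\mathcal{M}(\R^N)}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\tows}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\towt}{\stackrel{\tau}{\rightarrow}}

\title[Subcritical approximation of the fractional Sobolev quotient]
{Subcritical approximation of the fractional Sobolev quotient: a short proof of Gamma-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

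\begin{abstract}
We give a short proof of the theorem of Palatucci, Pisante and Sire on the $\Gamma$-limit of the subcritical Sobolev functionals in $\dot H^s(\Om)$, for every $0<s<N/2$ and every bounded open set $\Om\subset\R^N$. Apart from basic measure theory and weak convergence, it uses only the Sobolev inequality and the representation of a function as a Riesz potential. Concentration-compactness, commutator estimates and the form of the extremals are not needed.
\end{abstract}

\subjclass[2020]{Primary 49J45, 46E35; Secondary 35B33, 35R11}

\keywords{$\Gamma$-convergence, critical Sobolev exponent, fractional Sobolev spaces, Riesz potentials, concentration}

\maketitle

\section{Introduction}

Let $N\geq 1$ and $0<s<N/2$, and write
$$
p:=2^\ast=\frac{2N}{N-2s}>2, \qquad A:=(-\Delta)^{\frac s2}.
$$
The {\em homogeneous Sobolev space} $\dot H^s(\R^N)$ consists of the real functions $u\in L^p(\R^N)$ such that $\widehat{Au}=|\xi|^s\hat u$ belongs to $L^2(\R^N)$. It is a Hilbert space with norm $\|Au\|_{L^2}$, and $C^\infty_0(\R^N)$ is dense in it. We denote by $S^\ast$ the least constant in the Sobolev inequality
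\begin{equation}\label{eq_sobolev}
\|u\|_{L^p}^p\leq S^\ast\|Au\|_{L^2}^p \qquad \forall u\in \dot H^s(\R^N).
\end{equation}
Its value and the extremal functions are known (\cite{Lieb,CT}), but will play no role here.

\vspace{2mm}

Given a nonempty bounded open set $\Om\subset\R^N$, let $\dot H^s(\Om)$ be the closure of $C^\infty_0(\Om)$ in $\dot H^s(\R^N)$. Its elements vanish almost everywhere outside $\Om$, and none of them is a nonzero extremal for~\eqref{eq_sobolev}. By contrast, for $0<\eps<p-2$ the subcritical problem
\begin{equation}\label{eq_problem}
S^\ast_\eps:=\sup\left\{\int_\Om|u|^{p-\eps}dx \,:\, u\in\dot H^s(\Om),\ \int_{\R^N}|Au|^2dx\leq 1\right\}
\end{equation}
has maximizers, and one wants to describe their behavior as $\eps\to0$.

\vspace{2mm}

In the {\em local case} $s=1$, concentration at one point was studied through the Euler-Lagrange equation by Atkinson \& Peletier~\cite{AP} and Brezis \& Peletier~\cite{BP} in a ball, and by Han~\cite{Han} and Rey~\cite{Rey} in smooth domains. Amar \& Garroni~\cite{AG} treated concentration problems by $\Gamma$-convergence on a space of pairs formed by a function and an energy measure, and Palatucci~\cite{Pal} applied this method to~\eqref{eq_problem} in arbitrary bounded domains. The result for all $0<s<N/2$ is due to Palatucci, Pisante and Sire~\cite[Theorem 1.1]{PPS}. The purpose of this note is to give a simpler proof of their theorem, which reads as follows.

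\begin{theorem}\label{the_gamma}
Let $\Om\subset\R^N$ be a nonempty bounded open set and let
$$
X:=\big\{(u,\mu)\in\dot H^s(\Om)\times\mea \,:\, \mu\geq|Au|^2dx,\ \mu(\R^N)\leq1\big\}
$$
carry the product $\tau$ of the weak topology of $L^p(\Om)$ and the weak$^\ast$ topology of $\mea$. Then, as $\eps\to0$, the functionals
$$
F_\eps(u,\mu):=\int_\Om|u|^{p-\eps}dx
$$
$\Gamma^+$-converge on $(X,\tau)$ to
\begin{equation}\label{def_F}
F(u,\mu):=\int_\Om|u|^{p}dx+S^\ast\sum_{x\in\Omb}\mu(\{x\})^{\frac p2}.
\end{equation}
\end{theorem}

The sum in~\eqref{def_F} runs over the atoms of $\mu$ in $\Omb$. The statement in~\cite{PPS} speaks of the atomic part of $\mu$, and the atoms are taken in $\Omb$ at the beginning of Section~3 of that paper. This reading is the only correct one. Indeed, if $y\notin\Omb$, then $(0,\delta_y)\in X$, and Proposition~\ref{pro_limsup} below shows that $F_\eps$ tends to $0$, not to $S^\ast$, along every family converging to this pair.

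As in~\cite{PPS}, the theorem implies that maximizers concentrate.

\begin{corollary}\label{cor_concentration}
Let $\eps_n\to0$ and let $u_n$ be a maximizer for $S^\ast_{\eps_n}$. Then there is $x_0\in\Omb$ such that, along a subsequence,
$$
u_n\tow0\ \text{ in } L^p(\Om) \qquad\text{and}\qquad |Au_n|^2dx\tows\delta_{x_0}\ \text{ in }\mea.
$$
\end{corollary}

\vspace{1mm}

In~\cite{PPS}, the upper bound for the $\Gamma^+$-limit is deduced from the fractional concentration-compactness theorem of Palatucci \& Pisante~\cite{PP}, whose proof uses pseudodifferential calculus to show that the commutator of $A$ with a cut-off function is compact. For the lower bound, the explicit extremals are truncated, glued to one another, and inserted into holes cut in $u$; this requires further lemmas from~\cite{PP} and a density argument. The versions of the theorem for variable exponents~\cite{FBSS} and for the Heisenberg group~\cite{PPT} also take concentration-compactness as an input.

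\vspace{1mm}

Our proof of the upper bound localizes $Au$ rather than $u$. Since $Au$ is just an $L^2$ function, it can be multiplied by a characteristic function, and no commutator appears. This gives an estimate on every compact set, and averaging that estimate over small balls leaves only the atoms. For the lower bound we trade one atom at a time for a concentrating test function. We add this function to $u$ without cutting $u$, and choose its sign so that the total energy does not increase. Thus there are no interactions between different atoms to estimate, and no normalization is needed.

\vspace{1mm}

Several ingredients have precedents. That a superlinear local estimate forces the defect of compactness to be atomic is the idea of Lions~\cite{Lions1}, who treated Riesz potentials in~\cite{Lions2}. The argument closest to ours is the version of the latter given by Zhang \& Han~\cite[Sections 2 and 3]{ZH}, where one also finds the standard treatment of the tail of the kernel by dominated convergence. That argument goes on through a compact embedding, the Brezis-Lieb lemma~\cite{BL}, a commutator with a smooth cut-off, and Lions' lemma on reverse H\"older inequalities for measures. We use none of these four steps. The way our average detects atoms is familiar from Wiener's lemma on Fourier transforms of measures. Finally, for first order energies, almost optimal functions in shrinking balls are used in~\cite{FBSS}, where concentrating functions are also added directly to $u$, following~\cite{AG}, in order to approximate the pairs in $X$.

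\vspace{2mm}

Section~\ref{sec_preliminaries} recalls the Riesz representation and proves three lemmas. Section~\ref{sec_gamma} contains the proofs of Theorem~\ref{the_gamma} and Corollary~\ref{cor_concentration}.

\section{Preliminaries}\label{sec_preliminaries}

We write $B_r(x)$ for the {\em closed} ball, $|B_r|$ for its volume, and $\chi_E$ and $E^c$ for the characteristic function and the complement of $E\subset\R^N$. The space $\mea$ of finite Radon measures is the dual of the space of continuous functions vanishing at infinity. Recall that, for nonnegative measures,
\begin{equation}\label{eq_compact}
\mu_n\tows\mu \quad\Longrightarrow\quad \limsup_{n\to\infty}\mu_n(V)\leq\mu(V)\ \text{ for every compact set } V.
\end{equation}
Since $X$ is bounded in $L^p(\Om)\times\mea$ and both factors are duals of separable spaces, $\tau$ is induced on $X$ by a metric $d$.

\vspace{2mm}

We need the following classical form of the Sobolev inequality.

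\begin{theorem}[{\cite[Chapter V, \S1]{Stein}}]\label{the_riesz}
There is $c=c(N,s)>0$ such that the kernel $K(x):=c|x|^{s-N}$ has the following properties. For $f\in L^2(\R^N)$ the integral
$$
If(x):=\int_{\R^N}K(x-y)f(y)\,dy
$$
converges absolutely for almost every $x$; the operator $I:L^2(\R^N)\to L^p(\R^N)$ is bounded; and $\widehat{If}=|\xi|^{-s}\hat f$ for every Schwartz function $f$.
\end{theorem}

If $f$ is a Schwartz function and $\hat f$ vanishes near the origin, then $If$ is a Schwartz function and $AIf=f$. Such $f$ are dense in $L^2$. Hence the isometry $A:\dot H^s(\R^N)\to L^2(\R^N)$ is onto, and $A^{-1}=I$, because both operators are continuous from $L^2$ to $L^p$. In particular,
\begin{equation}\label{eq_riesz}
u=I(Au)\quad\forall u\in\dot H^s(\R^N), \qquad \|If\|_{L^p}^p\leq S^\ast\|f\|_{L^2}^p\quad\forall f\in L^2(\R^N).
\end{equation}

\subsection{Three lemmas}\label{sec_lemmas}

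The first lemma is a local version of~\eqref{eq_sobolev}.

\begin{lemma}\label{lem_local}
If $(u_n,\mu_n)\towt(u,\mu)$ in $X$, then for every compact set $E\subset\R^N$
$$
\limsup_{n\to\infty}\int_E|u_n-u|^pdx\leq S^\ast\mu(E)^{\frac p2}.
$$
\end{lemma}

\begin{proof}
Set $f:=Au$ and $g_n:=Au_n-f$. The sequence $\{g_n\}$ is bounded in $L^2$, $Ig_n=u_n-u\tow0$ in $L^p$, and $I$ is injective; so $g_n\tow0$ in $L^2$. Fix $r>0$, let $V:=\{x:\operatorname{dist}(x,E)\leq r\}$, and split
$$
u_n-u=I(\chi_Vg_n)+I(\chi_{V^c}g_n).
$$
At a point $x\in E$, the second term is the scalar product of $g_n$ with $K(x-\cdot)\chi_{V^c}$. The $L^2$ norm of this function is at most $\|K\|_{L^2(\{|z|>r\})}$, which is finite because $2(N-s)>N$. So the second term is uniformly bounded on $E$ and tends to zero at every point of $E$. Hence it tends to zero in $L^p(E)$.

As for the first term,
$$
\int_Vg_n^2\,dx=\int_V|Au_n|^2dx-\int_Vf^2dx-2\int_Vfg_n\,dx\leq\mu_n(V)+o(1).
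$$
By~\eqref{eq_riesz} and~\eqref{eq_compact} we obtain $\limsup_n\int_E|u_n-u|^pdx\leq S^\ast\mu(V)^{p/2}$. Finally, $\mu(V)\to\mu(E)$ as $r\to0$.
\end{proof}

Since $p>2$, this estimate improves when it is averaged over small balls.

\begin{lemma}\label{lem_atoms}
If $(u_n,\mu_n)\towt(u,\mu)$ in $X$, then for every compact set $E\subset\R^N$
$$
\limsup_{n\to\infty}\int_E|u_n-u|^pdx\leq S^\ast\sum_{x\in E}\mu(\{x\})^{\frac p2}.
$$
\end{lemma}

\begin{proof}
Fix $r>0$ and set $E_y:=E\cap B_r(y)$. By Fubini's theorem,
$$
\int_E|u_n-u|^pdx=\frac1{|B_r|}\int_{\R^N}\left(\int_{E_y}|u_n-u|^pdx\right)dy.
$$
The inner integrals are at most $2^pS^\ast$ and vanish for $y$ outside a fixed bounded set, so Fatou's lemma applies to the upper limit. Using Lemma~\ref{lem_local} on each $E_y$, then the inclusion $E_y\subset B_{2r}(x)$ for $x\in E_y$, and then Fubini's theorem again, we find
\begin{align*}
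\limsup_{n\to\infty}\int_E|u_n-u|^pdx
&\leq\frac{S^\ast}{|B_r|}\int_{\R^N}\mu(E_y)^{\frac p2}\,dy\\
&\leq\frac{S^\ast}{|B_r|}\int_{\R^N}\int_{E_y}\mu(B_{2r}(x))^{\frac p2-1}\,d\mu(x)\,dy\\
&=S^\ast\int_E\mu(B_{2r}(x))^{\frac p2-1}\,d\mu(x).
\end{align*}
As $r\to0$, the last integral tends to $\int_E\mu(\{x\})^{p/2-1}d\mu(x)=\sum_{x\in E}\mu(\{x\})^{p/2}$, by dominated convergence.
\end{proof}

The third lemma provides the test functions for the lower bound. It covers interior and boundary points at once.

\begin{lemma}\label{lem_bubble}
Let $x_0\in\Omb$, $a>0$ and $D_k:=B_{1/k}(x_0)$. There are functions $b_k\in C^\infty_0(\Om)$, supported in $D_k$, such that
$$
\|Ab_k\|_{L^2}^2=a,\qquad \|Ab_k\|_{L^2(D_k^c)}\to0,\qquad \|b_k\|_{L^p}^p\to S^\ast a^{\frac p2}.
$$
\end{lemma}

\begin{proof}
Fix $k$. By the definition of $S^\ast$ and density, there is $\varphi\in C^\infty_0(\R^N)$ with $\|A\varphi\|_{L^2}^2=a$ and $S^\ast a^{p/2}-1/k\leq\|\varphi\|_{L^p}^p\leq S^\ast a^{p/2}$. Choose $y\in\Om$ with $|y-x_0|<1/k$ and set
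$$
b_k(x):=\lambda^{-\frac Np}\varphi\Big(\frac{x-y}{\lambda}\Big),\qquad\text{so that}\qquad Ab_k(x)=\lambda^{-\frac N2}(A\varphi)\Big(\frac{x-y}{\lambda}\Big).
$$
This scaling preserves both norms. If $\lambda>0$ is small enough, then $b_k$ is supported in $\Om\cap D_k$ and $\|Ab_k\|_{L^2(D_k^c)}\leq1/k$.
\end{proof}

\section{The limit of the subcritical functionals}\label{sec_gamma}

It is convenient to set $F_0(u,\mu):=\int_\Om|u|^pdx$. Young's inequality $t^{p-\eps}\leq t^p+\eps/p$ for $t\geq0$ and Fatou's lemma give, for every $z\in X$,
\begin{equation}\label{eq_F0}
F_\eps(z)\leq F_0(z)+\frac{\eps}{p}|\Om| \qquad\text{and}\qquad \liminf_{\eps\to0}F_\eps(z)\geq F_0(z).
\end{equation}
These two inequalities are all that we need to know about the dependence on $\eps$.

\subsection{Proof of the $\Gamma^+$-convergence theorem}

We use the same notion of convergence as~\cite{PPS}.

\begin{definition}\label{def_gamma}
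The functionals $F_\eps$ $\Gamma^+$-converge to $F$ if, for every $z\in X$,
\begin{itemize}
\item[(i)] $\limsup_{\eps\to0}F_\eps(z_\eps)\leq F(z)$ whenever $z_\eps\towt z$ in $X$;
\item[(ii)] $\liminf_{\eps\to0}F_\eps(\bar z_\eps)\geq F(z)$ for some family $\bar z_\eps\towt z$ in $X$.
\end{itemize}
\end{definition}

It suffices to check (i) along sequences.

\begin{proposition}\label{pro_limsup}
If $\eps_n\to0$ and $(u_n,\mu_n)\towt(u,\mu)$ in $X$, then
$$
\limsup_{n\to\infty}F_{\eps_n}(u_n,\mu_n)\leq F(u,\mu).
$$
\end{proposition}

\begin{proof}
Set $M:=S^\ast\sum_{x\in\Omb}\mu(\{x\})^{p/2}$, and let $U$ be an open set containing all the atoms of $\mu$. Lemma~\ref{lem_atoms}, applied to $E=\Omb\setminus U$ and to $E=\Omb$, gives
$$
u_n\to u\ \text{ in } L^p(\Om\setminus U) \qquad\text{and}\qquad \limsup_{n\to\infty}\|u_n-u\|_{L^p}\leq M^{\frac1p}.
$$
Integrating separately over $\Om\setminus U$ and over $U$, we get
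$$
\limsup_{n\to\infty}\int_\Om|u_n|^pdx\leq\int_\Om|u|^pdx+\big(\|u\|_{L^p(U)}+M^{\frac1p}\big)^p.
$$
The atoms are at most countably many, so the Lebesgue measure of $U$, and with it $\|u\|_{L^p(U)}$, can be made arbitrarily small. Thus $\limsup_nF_0(u_n,\mu_n)\leq F(u,\mu)$, and the first inequality in~\eqref{eq_F0} concludes the proof.
\end{proof}

We turn to (ii). The next proposition converts one atom into $L^p$ mass and leaves the other atoms unchanged.

\begin{proposition}\label{pro_one}
Let $(u,\mu)\in X$ and $x_0\in\Omb$, with $a:=\mu(\{x_0\})>0$. There is a sequence $(u_k,\mu_k)\towt(u,\mu)$ in $X$ such that $\mu_k(\{x\})=\mu(\{x\})$ for all $x\neq x_0$, and
$$
F_0(u_k,\mu_k)\to F_0(u,\mu)+S^\ast a^{\frac p2}.
$$
\end{proposition}

\begin{proof}
Take $b_k$ and $D_k$ from Lemma~\ref{lem_bubble}, and set $f:=Au$ and $h_k:=Ab_k$. Replacing $b_k$ by $-b_k$ if necessary, we may assume that $\int_{\R^N}fh_k\,dx\leq0$. Define
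$$
u_k:=u+b_k,\qquad \mu_k:=\mu-a\delta_{x_0}+(h_k^2+2fh_k)\,dx.
$$
The masses of the points $x\neq x_0$ do not change. Since $f^2dx$ does not charge $x_0$, we have $\mu-a\delta_{x_0}\geq f^2dx$. Therefore
$$
\mu_k\geq(f+h_k)^2dx=|Au_k|^2dx,\qquad \mu_k(\R^N)=\mu(\R^N)+2\int_{\R^N}fh_k\,dx\leq1,
$$
that is, $(u_k,\mu_k)\in X$.

By Lemma~\ref{lem_bubble}, $h_k^2\,dx\tows a\delta_{x_0}$ and
$$
\int_{\R^N}|fh_k|\,dx\leq\sqrt a\,\|f\|_{L^2(D_k)}+\|f\|_{L^2}\|h_k\|_{L^2(D_k^c)}\to0.
$$
Hence $\mu_k\tows\mu$. Also $b_k\tow0$ in $L^p$, because $\{b_k\}$ is bounded in $L^p$ and its supports shrink to a point. Finally, since $\|u\|_{L^p(D_k)}\to0$,
\[
\int_\Om|u_k|^pdx=\int_{\Om\setminus D_k}|u|^pdx+\|u+b_k\|_{L^p(D_k)}^p\to\int_\Om|u|^pdx+S^\ast a^{\frac p2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Completion of the proof of Theorem~\ref{the_gamma}]
Only (ii) remains. Let $z=(u,\mu)\in X$, and let $x_1,x_2,\dots$ be the atoms of $\mu$ in $\Omb$, with masses $a_1,a_2,\dots$; the list may be finite or empty.

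Given $m\geq1$, apply Proposition~\ref{pro_one} successively to the atoms $x_j$ with $j\leq m$, starting from $z$ and working each time on the pair produced by the previous step. The atoms not yet treated keep their masses. At step $j$, take $k$ so large that the pair moves by at most $m^{-2}$ in the metric $d$, and $F_0$ increases by at least $S^\ast a_j^{p/2}-m^{-2}$. We arrive at $z_m\in X$ with
$$
d(z_m,z)\leq\frac1m,\qquad F_0(z_m)\geq F_0(z)+S^\ast\sum_{j\leq m}a_j^{\frac p2}-\frac1m.
$$
Thus $z_m\towt z$ and $\liminf_mF_0(z_m)\geq F(z)$. By the second inequality in~\eqref{eq_F0}, there is a strictly decreasing sequence $\eps_m\to0$ such that $F_\eps(z_m)\geq F_0(z_m)-1/m$ for $0<\eps\leq\eps_m$. The family defined by $\bar z_\eps:=z_m$ for $\eps_{m+1}<\eps\leq\eps_m$ satisfies~(ii).
\end{proof}

\subsection{Concentration of the maximizers}

We first identify the maximum points of $F$. This is Lions' convexity argument, as in~\cite{AG,PPS}, except that the positivity of $K$ takes the place of the classification of the extremals.

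\begin{lemma}\label{lem_max}
We have $F\leq S^\ast$ on $X$, with equality exactly at the pairs $(0,\delta_{x_0})$ with $x_0\in\Omb$.
\end{lemma}

\begin{proof}
Let $(u,\mu)\in X$, $f:=Au$ and $t:=\|f\|_{L^2}^2$, and let $a_j$ be the masses of the atoms of $\mu$ in $\Omb$. Then $t+\sum_ja_j\leq1$. If $u\neq0$, then $I|f|>0$ on all of $\R^N$, and~\eqref{eq_riesz} gives
$$
\int_\Om|u|^pdx\leq\int_\Om(I|f|)^pdx<\int_{\R^N}(I|f|)^pdx\leq S^\ast t^{\frac p2}.
$$
Consequently,
$$
F(u,\mu)\leq S^\ast\Big(t^{\frac p2}+\sum_ja_j^{\frac p2}\Big)\leq S^\ast\Big(t+\sum_ja_j\Big)\leq S^\ast,
$$
and the first inequality is strict unless $u=0$. Since $p>2$, equality holds throughout if and only if $u=0$ and one of the $a_j$ equals $1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_concentration}]
Along a subsequence, $u_n\tow u$ in $\dot H^s(\Om)$ and $\mu_n:=|Au_n|^2dx\tows\mu$. By weak lower semicontinuity, $\mu\geq|Au|^2dx$ and $\mu(\R^N)\leq1$, so $(u_n,\mu_n)\towt(u,\mu)$ in $X$. Note that $F_{\eps_n}(u_n,\mu_n)=S^\ast_{\eps_n}=\sup_XF_{\eps_n}$. Property (ii) at a pair $(0,\delta_y)$ with $y\in\Om$, together with Proposition~\ref{pro_limsup}, then gives
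$$
S^\ast\leq\liminf_{n\to\infty}F_{\eps_n}(u_n,\mu_n)\leq F(u,\mu).
$$
By Lemma~\ref{lem_max}, $(u,\mu)=(0,\delta_{x_0})$ for some $x_0\in\Omb$.
\end{proof}

\end{document}
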